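\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\bmat}{\left[\begin{matrix}}
\newcommand{\emat}{\end{matrix}\right]}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

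\begin{document}

\title[First-order deformations of Saito-Kurokawa type]{First-order deformations of Saito-Kurokawa type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be the mod $p$ representation of a newform of weight $2k-2$ and let $\chi$ be the mod $p$ cyclotomic character. Berger and Klosin proved that, under bounds on two Selmer groups, the reduced self-dual deformation ring of a non-split representation with Jordan-H\"older factors $\chi^{k-2}$, $\rho$, $\chi^{k-1}$ is a discrete valuation ring. We give a short proof, which embeds the tangent space of the ring in one of the Selmer groups by linear algebra over rings of length two. It uses no pseudocharacters, generalized matrix algebras or ideals of reducibility. The proof applies to the full deformation ring, allows $p=3$, and needs no condition on Atkin-Lehner signs.
\end{abstract}

\maketitle

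\section{Introduction}

The Paramodular Conjecture of Brumer and Kramer \cite{BrK14} predicts that an abelian surface over $\bfQ$ of conductor $N$ with endomorphism ring $\bfZ$ corresponds to a Siegel modular form of weight $2$ and paramodular level $N$. Many surfaces with large mod $3$ image are now known to be modular, by work of Boxer, Calegari, Gee and Pilloni \cite{BCGP}. Berger and Klosin \cite{BK20} developed a method for the opposite situation, in which the surface has a rational point of order $p$, and applied it to a surface of conductor $731$. It rests on their main theorem \cite[Theorem 7.8]{BK20}, which says that a certain deformation ring is a discrete valuation ring. The purpose of this article is to give a simpler proof of that theorem.

We first describe the result. Let $\Oo$ be the ring of integers of a finite extension $E$ of $\bfQ_p$, with uniformizer $\varpi$ and residue field $\bfF$. Let $\rho_f$ be the Galois representation of a newform $f$ of weight $2k-2$ and square-free level $N$, and let $\rho$ be its reduction. Consider a representation
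\begin{equation}\label{shape}
\ov{\sigma}=\bmat \chi^{k-2}&a&b\\ &\rho&c\\ &&\chi^{k-1}\emat
\end{equation}
in which the extensions $a$ and $c$ do not split. Let $(R,\fm)$ be the ring classifying its short crystalline, minimal, self-dual deformations with fixed determinant. Suppose that the corresponding ring for $\rho$ is $\Oo$ and that $H^1_f(\bfQ,\rho_f(1-k)\otimes E/\Oo)$ has order at most $\#\bfF$. We prove that
\begin{equation}\label{bound}
\dim_{\bfF}\fm/\fm^2\leq \dim_{\bfF}H^1_f(\bfQ,\rho(2-k)).
\end{equation}
If the right-hand side is $1$ and $R$ has an $\Oo$-point, it follows that $R=\Oo$ (Theorem \ref{main}). This contains the theorem of Berger and Klosin, who reach the same conclusion for the reduced quotient $R^{\rm red}$. They assume in addition that $p>3$, that $k$ is even, and that $p\nmid 1+w_{f,\ell}\ell$ for all $\ell\mid N$, where $w_{f,\ell}$ is the Atkin-Lehner sign.

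The proof in \cite{BK20} uses the theory of Bella\"iche and Chenevier \cite{BC09}. It attaches two generalized matrix algebras to $R^{\rm red}$, compares them, and shows that four ideals of reducibility are equal and principal. The quotient by this ideal is then studied with the help of a triangularization theorem for representations with reducible trace and of several results from \cite{BK13}. Huang \cite{Hua} has extended the method to three arbitrary Jordan-H\"older factors by means of pseudodeformation rings. That result also concerns the reduced ring, with $p$ larger than the dimension, and its Selmer groups carry no conditions away from $p$.

We look instead at the first column of the universal deformation modulo $\fm^2$. A non-zero linear form on $\fm/\fm^2$ turns its three lower entries into a cocycle, and hence into an element of $H^1_f(\bfQ,\rho(2-k))$. If this element vanishes, the deformation acquires a stable line over a quotient of $R$ of length two. A short computation with the trace shows that a self-dual deformation with such a line is upper-triangular (Lemma \ref{flag}). The other hypotheses exclude this (Proposition \ref{none}), and \eqref{bound} follows. All the local conditions are checked at once, because every extension that we meet lies in one category of finite Galois modules which is closed under subquotients.

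Several of the ingredients come from earlier work. Reading off a cocycle from a corner of a matrix is Ribet's method \cite{Rib76}; for two Jordan-H\"older factors, Akers \cite{Ake25} bounds the lower left corner of the universal deformation in this way, within the framework of \cite{BC09}. The idea of showing that the maximal ideal is principal, after ruling out upper-triangular deformations to $\bfF[X]/X^2$ and $\Oo/\varpi^2$, is due to Calegari \cite{Cal06}. It is also used in \cite[Section 7]{BK20}, of which our Proposition \ref{none} is the counterpart. Idempotents exchanged by an anti-involution appear in \cite[Section 1.8]{BC09}. The conductor condition which defines our category is taken from the work of Brumer and Kramer on finite flat group schemes \cite[Section 3]{BrK18}. No result of these papers is assumed below. Apart from basic facts on Galois cohomology, deformation rings and $\rho_f$, the proof uses Fontaine-Laffaille theory and Herbrand's theorem.

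Section \ref{Selmer groups} introduces the category and bounds its extension groups. Section \ref{Deformations} sets up the deformation problem, and Section \ref{DVR} proves the theorem. In Section \ref{Application} we deduce the uniqueness statement in characteristic zero through which the theorem is applied to abelian surfaces.

\section{Selmer groups}\label{Selmer groups}

Fix an integer $k\geq 2$ and a prime $p>2k-2$; in particular $p$ is odd. Let $E,\Oo,\varpi,\bfF$ be as above. We write $\epsilon$ for the $p$-adic cyclotomic character, to which we give Hodge-Tate weight $1$, and $\chi$ for its reduction. Let $N$ be a square-free integer prime to $p$, and let $G$ be the Galois group of the maximal extension of $\bfQ$ unramified outside $Np\infty$. All representations are continuous.

Let $f\in S_{2k-2}(\Gamma_0(N))$ be a newform with Galois representation $\rho_f:G\to\GL_2(\Oo)$. Recall that $\rho_f$ has determinant $\epsilon^{2k-3}$, is crystalline at $p$ with weights $0$ and $2k-3$, and is unipotent on the inertia group $I_\ell$ for $\ell\mid N$. We assume throughout that its reduction $\rho$ is absolutely irreducible and ramified at every $\ell\mid N$.

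\subsection{Definitions and the condition at $p$}

Let $U$ be a stable lattice in a representation $V$ of $G$ over $E$, and put $W=V/U$. We embed $U/\varpi^n$ in $W$ by multiplication by $\varpi^{-n}$. The group $H^1_f(\bfQ_p,V)$ of Bloch and Kato \cite{BlK90} is the kernel of the map to $H^1(\bfQ_p,B_{\rm crys}\otimes V)$. Let $H^1_f(\bfQ_p,U)$ be its preimage, let $H^1_f(\bfQ_p,W)$ be its image, and let $H^1_f(\bfQ_p,U/\varpi^n)$ be the preimage of $H^1_f(\bfQ_p,W)$. The last group contains the reduction of $H^1_f(\bfQ_p,U)$.

For $M=W$ or $M=U/\varpi^n$, the Selmer group $H^1_f(\bfQ,M)$ consists of the classes in $H^1(G,M)$ which lie in $H^1_f(\bfQ_p,M)$ at $p$ and vanish on $I_\ell$ for all $\ell\mid N$. These are the groups used in \cite{BK20}. If $U$ is a twist of $\rho_f$, then $W^G=0$ because $\rho$ is irreducible, and so
\begin{equation}\label{inj}
H^1_f(\bfQ,U/\varpi)\hookrightarrow H^1_f(\bfQ,W).
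\end{equation}

A finite $\Oo[G_{\bfQ_p}]$-module is \emph{short crystalline} if it lies in the essential image of the Fontaine-Laffaille functor for the weights $[0,p-2]$. We need three standard facts (see \cite{FL82}, \cite[Section 4]{BlK90} and \cite[Section 2.4.1]{CHT08}).
\begin{itemize}
\item[(FL1)] Short crystalline modules are closed under subquotients and finite direct sums. They include $T/\varpi^n$ for every stable lattice $T$ in a crystalline representation with weights in $[0,p-2]$.
\item[(FL2)] If all Jordan-H\"older factors of a short crystalline module are equal to $\chi^j$, where $0\leq j\leq p-2$, then $I_p$ acts on it by $\epsilon^j$.
\item[(FL3)] Let $T',T''$ be lattices as in (FL1). The class of a short crystalline extension of $T''/\varpi^n$ by $T'/\varpi^n$ over $\Oo/\varpi^n$ is the reduction of a class in $H^1_f(\bfQ_p,\Hom(T'',T'))$.
\end{itemize}
We recall the reasons for the last two. The functor is exact and fully faithful, and morphisms of Fontaine-Laffaille modules are strict for the filtrations. In (FL2) the filtration therefore has a single jump, so the Galois module is a Tate twist of an unramified one. In (FL3) the corresponding sequence splits as a sequence of filtered modules. The extension is then described by the off-diagonal block of the matrix of the divided Frobenius maps, in a basis adapted to the filtration. Any lift of this block to $\Oo$ defines a crystalline extension of $T''$ by $T'$.

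\subsection{The condition at primes dividing $N$}

For $\ell\mid N$ fix $\gamma_\ell\in I_\ell$ which topologically generates the maximal pro-$p$ quotient $\bfZ_p(1)$ of $I_\ell$, and put $Y_\ell=\gamma_\ell-1$. Let $M$ be a finite $\Oo[G]$-module on which $I_\ell$ acts through this quotient. Its conductor exponent is
$$n_\ell(M):=\length_{\Oo}(M/M^{I_\ell})=\length_{\Oo}(Y_\ell M).$$

\begin{definition}
Let $\mC$ be the category of finite $\Oo[G]$-modules $M$ which are short crystalline at $p$ and such that, for every $\ell\mid N$, the group $I_\ell$ acts through $\bfZ_p(1)$ and $n_\ell(M)=n_\ell(M^{\rm ss})$. Here $M^{\rm ss}$ is the semisimplification of $M$ as an $\Oo[G]$-module.
\end{definition}

The simple modules $\chi^{k-2}$, $\rho$ and $\chi^{k-1}$ belong to $\mC$. Their conductor exponents are $0$, $1$ and $0$.

\begin{lemma}\label{closed}
The category $\mC$ is closed under subquotients and finite direct sums. If $M'$ is a submodule of $M\in\mC$, then $M'\cap Y_\ell M=Y_\ell M'$ for all $\ell\mid N$.
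\end{lemma}

\begin{proof}
The surjection $Y_\ell M\to Y_\ell(M/M')$ has kernel $M'\cap Y_\ell M$, which contains $Y_\ell M'$. Thus $n_\ell$ is superadditive in short exact sequences, and
$$n_\ell(M)\geq n_\ell(M')+n_\ell(M/M')\geq n_\ell((M')^{\rm ss})+n_\ell((M/M')^{\rm ss})=n_\ell(M^{\rm ss}).$$
For $M\in\mC$ both inequalities are equalities. The first gives $M'\cap Y_\ell M=Y_\ell M'$. The second, together with (FL1), shows that $M'$ and $M/M'$ lie in $\mC$. The case of direct sums is clear.
\end{proof}

\begin{lemma}\label{local}
Let $T'$ and $T''$ be two distinct members of $\{\epsilon^{k-2},\rho_f,\epsilon^{k-1}\}$, and put $U=\Hom_{\Oo}(T'',T')$. Let
$$0\to T'/\varpi^n\to M\to T''/\varpi^n\to 0$$
be an exact sequence of $(\Oo/\varpi^n)[G]$-modules with $M\in\mC$. Then its class is unramified away from $p$, and at $p$ it is the reduction of a class in $H^1_f(\bfQ_p,U)$. In particular it lies in $H^1_f(\bfQ,U/\varpi^n)$.
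\end{lemma}

\begin{proof}
The assertion at $p$ is (FL3). Let $\ell\mid N$ and $M'=T'/\varpi^n$. At least one of $T'$, $T''$ is a character unramified at $\ell$.

If $T''$ is such a character, lift a generator of $T''/\varpi^n$ to $m\in M$. Then $Y_\ell m\in M'\cap Y_\ell M=Y_\ell M'$, so we can change $m$ by an element of $M'$ to make it $I_\ell$-invariant. If $T'$ is such a character, then $M'\cap Y_\ell M=0$, so $M'$ embeds in $M/Y_\ell M$. This embedding has a linear retraction, since the ring $\Oo/\varpi^n$ is self-injective. In both cases the sequence splits over $I_\ell$.
\end{proof}

\subsection{Bounds for extension groups}

By Lemma \ref{closed}, the objects of $\mC$ killed by $\varpi$ form an abelian category. Write $\Ext_{\mC}(M'',M')$ for the group of extensions $0\to M'\to M\to M''\to 0$ in this category. It is a subspace of $H^1(G,\Hom_{\bfF}(M'',M'))$. As in any abelian category it is half exact in each variable, so its dimension is subadditive in short exact sequences.

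\begin{lemma}\label{chars}
One has $\Ext_{\mC}(\chi^{k-2},\chi^{k-1})=\Ext_{\mC}(\chi^{k-1},\chi^{k-2})=0$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{local} with $U=\Oo(\pm1)$. By \cite[Example 3.9]{BlK90}, the group $H^1_f(\bfQ_p,\bfZ_p(1))$ consists of the Kummer classes of units, and $H^1_f(\bfQ_p,\bfQ_p(-1))=0$.

A class in the first group is therefore an element of $H^1(G,\bfF(1))=\bfZ[1/Np]^\times\otimes\bfF$ with valuation zero at every prime dividing $Np$. It vanishes because $p$ is odd.

The group $H^1(\bfQ_p,\Oo(-1))$ is torsion-free because $H^0(\bfQ_p,\bfF(-1))=0$. Hence $H^1_f(\bfQ_p,\Oo(-1))=0$, and a class in the second group is unramified everywhere. Restriction to $\bfQ(\mu_p)$, which is injective, turns it into a homomorphism on the $\chi^{-1}$-eigenspace of ${\rm Cl}(\bfQ(\mu_p))/p$. For $p\geq5$ this eigenspace is zero by Herbrand's theorem \cite[Theorem 6.17]{Was97}, since $p$ does not divide the numerator of $B_2=1/6$. For $p=3$ the class group is trivial.
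\end{proof}

\begin{prop}\label{ext}
Suppose that $\#H^1_f(\bfQ,\rho_f(1-k)\otimes E/\Oo)\leq\#\bfF$. Let $\theta\in\mC$ be an extension of $\chi^{k-1}$ by $\rho$ over $\bfF$. Then
\begin{itemize}
\item[(i)] $\dim\Ext_{\mC}(\chi^{k-1},\rho)\leq1$ and $\dim\Ext_{\mC}(\theta,\chi^{k-2})\leq1$;
\item[(ii)] $\dim\Ext_{\mC}(\chi^{k-2},\theta)\leq\dim H^1_f(\bfQ,\rho(2-k))$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{chars} and subadditivity we may replace $\theta$ by $\rho$ in both parts. Since $\rho_f^\vee\cong\rho_f(3-2k)$, we have
$$\Hom(\epsilon^{k-1},\rho_f)\cong\Hom(\rho_f,\epsilon^{k-2})\cong\rho_f(1-k),\qquad \Hom(\epsilon^{k-2},\rho_f)\cong\rho_f(2-k).$$
Now (ii) follows from Lemma \ref{local}, and (i) follows from Lemma \ref{local} and \eqref{inj}.
\end{proof}

\section{Deformations}\label{Deformations}

Let $A$ be a complete Noetherian local $\Oo$-algebra with residue field $\bfF$. Let $N_1$ be the $4\times4$ matrix with $(2,3)$-entry $1$ and all other entries $0$. A representation $\sigma:G\to\GL_4(A)$ is called
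\begin{itemize}
\item \emph{short crystalline} if it is so over every Artinian quotient of $A$;
\item \emph{minimal} if for every $\ell\mid N$ the group $I_\ell$ acts through $\bfZ_p(1)$ and $\sigma(Y_\ell)$ is conjugate to $N_1$ over the total ring of fractions of $A$;
\item \emph{$\tau$-self-dual} if $\tr\sigma\circ\tau=\tr\sigma$, where $\tau$ is the anti-involution of $A[G]$ given by $\tau(g)=\epsilon^{2k-3}(g)g^{-1}$.
\end{itemize}
These are the conditions of \cite[Section 3]{BK20}, where a minimal representation over $\bfF$ is called semi-abelian.

\begin{rem}\label{minimal}
Suppose that $\rho$ is a Jordan-H\"older factor of the reduction of $\sigma$, so that $Y=\sigma(Y_\ell)$ has a unit entry. If $\sigma$ is minimal, then $Y^2=0$ and all $2\times2$ minors of $Y$ vanish. Conversely, these equations imply that $Y=xy$ for a unimodular column $x$ and a unimodular row $y$ with $yx=0$. Complete $x$ to a basis of $\ker y$ and add a vector $z$ with $yz=1$. In this basis, suitably ordered, $Y$ becomes $N_1$. So minimality is defined by equations, and the conjugation can be carried out over $A$ itself.
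\end{rem}

Fix a short crystalline minimal representation $\ov\sigma:G\to\GL_4(\bfF)$ of the form \eqref{shape}, with $a$ and $c$ non-split. Let $K\subset\bfF^4$ be the stable subspace spanned by the first three basis vectors, and let
$$\theta=\bmat\rho&c\\&\chi^{k-1}\emat$$
be the quotient of $\ov\sigma$ by $\chi^{k-2}$.

\begin{lemma}\label{generator}
Every vector outside $K$ generates $\ov\sigma$, and $\End_{\bfF[G]}(\ov\sigma)=\bfF$.
\end{lemma}

\begin{proof}
A submodule not contained in $K$ maps onto $\chi^{k-1}$, and hence onto $\theta$ because $c$ is non-split. If it were proper, it would be a complement to $\chi^{k-2}$ and would split $a$. An endomorphism preserves $K$, and after subtracting a scalar it has image in $K$. Its kernel then has $\chi^{k-1}$ as a factor, so is not contained in $K$, so is everything.
\end{proof}

From now on a \emph{deformation} of $\ov\sigma$ means a strict equivalence class of lifts which are short crystalline, minimal, $\tau$-self-dual and of determinant $\epsilon^{4k-6}$. Since $\ov\sigma$ has scalar endomorphisms, its short crystalline lifts have a universal deformation ring \cite{Maz97, Ram93}. The other three conditions are given by equations. So there is a universal deformation $\sigma^{\rm univ}:G\to\GL_4(R)$, and $R$ is the ring denoted by the same letter in \cite{BK20}. We write $\fm$ for its maximal ideal.

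\begin{lemma}\label{inC}
If $A$ is Artinian, then the module $M=A^4$ of a deformation of $\ov\sigma$ lies in $\mC$, and so do all of its subquotients.
\end{lemma}

\begin{proof}
By Remark \ref{minimal} we have $Y_\ell M\cong A$. The module $M^{\rm ss}$ is the sum of $\length(A)$ copies of $\chi^{k-2}\oplus\rho\oplus\chi^{k-1}$. Hence $n_\ell(M)=\length(A)=n_\ell(M^{\rm ss})$. Now use Lemma \ref{closed}.
\end{proof}

Finally, let $R_\rho$ be the universal ring for the deformations of $\rho$ which are short crystalline, have determinant $\epsilon^{2k-3}$, and on each $I_\ell$ with $\ell\mid N$ are conjugate to a unipotent upper-triangular representation. The lift $\rho_f$ gives a surjection $R_\rho\to\Oo$. If $R_\rho$ is a discrete valuation ring, this is an isomorphism, so the only such deformation to $A$ is $\rho_f\otimes A$.

\section{Conditions for $R$ to be a discrete valuation ring}\label{DVR}

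We call a deformation \emph{upper-triangular} if it has a representative with the block form of \eqref{shape}. A \emph{stable line} of a deformation to $A$ is a $G$-stable submodule $Av\subset A^4$ such that $v$ lifts the first basis vector of $\bfF^4$. The next lemma is the only place where self-duality is used.

\begin{lemma}\label{flag}
A deformation $\sigma$ of $\ov\sigma$ to an Artinian ring $A$ which has a stable line is upper-triangular.
\end{lemma}

\begin{proof}
Choose a finite quotient $\Gamma$ of $G$ through which $\sigma$ and $\epsilon:G\to A^\times$ factor. The finite ring $\Lambda=A[\Gamma]$ acts on $M=A^4$ and carries the anti-involution $\tau$. It acts on the stable line $Av$ through an $A$-algebra homomorphism $\alpha:\Lambda\to A$. Since $A$ is commutative, $\beta:=\alpha\circ\tau$ is also an algebra homomorphism.

The simple $\Lambda$-modules $\chi^{k-2}$, $\rho$, $\chi^{k-1}$ are pairwise non-isomorphic, so some $e\in\Lambda$ acts on them by $1,0,0$ respectively. As $\Lambda$ is finite, we may replace $e$ by a power and assume that it is idempotent. The duality $r\mapsto r^\vee(2k-3)$ exchanges the two characters and fixes $\rho$. Hence the idempotent $e'=\tau(e)$ acts on the three modules by $0,0,1$.

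It follows that $eM$ and $e'M$ are free direct summands of rank one, and that the kernel of $e'$ on $\bfF^4$ is $K$. Also $\alpha(e)=1$ and $\alpha(e')=0$, since these are idempotents of the local ring $A$ with residues $1$ and $0$. Thus $eM=Av$ and $e'v=0$. Write $e'M=Aw$. The reduction of $w$ is not in $K$, so $M=\Lambda w$ by Lemma \ref{generator} and Nakayama's lemma.

Let $x\in\Lambda$. The operators $ex$ and $e'x$ have images in $Av$ and $Aw$ respectively. Therefore $\tr\sigma(ex)=\alpha(x)$ and $e'xw=\tr\sigma(e'x)\,w$. By self-duality,
$$\tr\sigma(e'x)=\tr\sigma(\tau(x)e)=\tr\sigma(e\tau(x))=\beta(x).$$
For $g\in G$ and any element $m=xw$ of $M$ we obtain
$$e'gm=\beta(gx)w=\beta(g)\,e'm.$$
So the kernel of $e'$ on $M$ is $G$-stable. It is a direct summand which lifts $K$ and contains $v$. Lift the standard basis of $\bfF^4$ so that the first vector is $v$ and the next two lie in this kernel. In that basis $\sigma$ is upper-triangular.
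\end{proof}

\begin{lemma}\label{dual}
Let $r=\left[\begin{smallmatrix}r_1&d\\&r_2\end{smallmatrix}\right]$ be a non-split extension in $\mC$ of representations over $\bfF$, and suppose that $\dim\Ext_{\mC}(r_2,r_1)\leq1$. Then every lift of $r$ to $\bfF[X]/X^2$ which lies in $\mC$ and has the form $r'=\left[\begin{smallmatrix}r_1&d+Xd'\\&r_2\end{smallmatrix}\right]$ is strictly equivalent to $r$.
\end{lemma}

\begin{proof}
Let $V_i$ be the $\bfF$-space of $r_i$. The subquotient $(V_1\oplus XV_1\oplus V_2)/V_1$ of $r'$ is the extension $\left[\begin{smallmatrix}r_1&d'\\&r_2\end{smallmatrix}\right]$. Its class lies in $\Ext_{\mC}(r_2,r_1)$, which is spanned by the class of $r$. So $d'=\lambda d+r_1B-Br_2$ for some $\lambda\in\bfF$ and some matrix $B$. For $h=\left[\begin{smallmatrix}1-\lambda X&XB\\&1\end{smallmatrix}\right]$ one then has $hr'h^{-1}=r$.
\end{proof}

\begin{prop}\label{none}
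Suppose that $R_\rho$ is a discrete valuation ring and that $\#H^1_f(\bfQ,\rho_f(1-k)\otimes E/\Oo)\leq\#\bfF$. Let $A$ be a quotient of $R$ of length two. Then $\sigma=\sigma^{\rm univ}\otimes_RA$ has no stable line.
\end{prop}

\begin{proof}
Suppose that it has one. By Lemma \ref{flag} we may take $\sigma$ to be upper-triangular, with diagonal blocks $\psi_{k-2},\rho',\psi_{k-1}$. All subquotients of $\sigma$ lie in $\mC$ by Lemma \ref{inC}.

We first identify the diagonal. The character $\psi_j\epsilon^{-j}$ is unramified at $p$ by (FL2). It is unramified at $\ell\mid N$ because $n_\ell(\psi_j)=n_\ell(\psi_j^{\rm ss})=0$. So it is trivial. It follows that $\det\rho'=\epsilon^{2k-3}$. The matrix $\rho'(Y_\ell)$ has square zero and non-zero reduction, so it equals $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ in a basis of the form $(Y_\ell x,x)$. Thus $\rho'$ is classified by $R_\rho=\Oo$, and after a strict equivalence
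$$\sigma=\bmat\epsilon^{k-2}&*&*\\&\rho_f\otimes A&*\\&&\epsilon^{k-1}\emat.$$
Since $A$ has length two, it is either $\Oo/\varpi^2$ or $\bfF[X]/X^2$.

Let $A=\Oo/\varpi^2$. By Lemma \ref{local} the lower right $3\times3$ block defines a class in $H^1_f(\bfQ,\rho_f(1-k)/\varpi^2)$ which reduces to the class of $c$. Let $z$ be its image in $H^1_f(\bfQ,\rho_f(1-k)\otimes E/\Oo)$. Then $\varpi z$ is the image of the class of $c$, which is non-zero by \eqref{inj}. This is impossible in an $\Oo$-module of order at most $\#\bfF$.

Let $A=\bfF[X]/X^2$. Proposition \ref{ext}(i) allows us to use Lemma \ref{dual} twice. Taking $(r_1,r_2)=(\rho,\chi^{k-1})$ and conjugating $\sigma$ by $\diag(1,h)$, we make the lower right $3\times3$ block equal to $\theta$. Taking $(r_1,r_2)=(\chi^{k-2},\theta)$, we then find that $\sigma$ is strictly equivalent to $\ov\sigma$. By universality the map $R\to A$ factors through $\bfF$, which contradicts its surjectivity.
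\end{proof}

We can now prove the main theorem. Its statement repeats the standing hypotheses.

\begin{thm}\label{main}
Let $k\geq2$, let $p>2k-2$ be a prime, and let $N$ be square-free and prime to $p$. Let $f\in S_{2k-2}(\Gamma_0(N))$ be a newform whose residual representation $\rho$ is absolutely irreducible and ramified at every $\ell\mid N$. Assume that $R_\rho$ is a discrete valuation ring and that $\#H^1_f(\bfQ,\rho_f(1-k)\otimes E/\Oo)\leq\#\bfF$. Let $\ov\sigma$ be a short crystalline minimal representation of the form \eqref{shape} with $a$ and $c$ non-split.
\begin{itemize}
\item[(i)] One has $\dim_{\bfF}\fm/\fm^2\leq\dim_{\bfF}H^1_f(\bfQ,\rho(2-k))$.
\item[(ii)] If $\dim_{\bfF}H^1_f(\bfQ,\rho(2-k))\leq1$ and $\ov\sigma$ has a deformation to $\Oo$, then the corresponding map $\pi:R\to\Oo$ is an isomorphism. In particular $R=R^{\rm red}$ is a discrete valuation ring.
\end{itemize}
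\end{thm}

\begin{proof}
(i) Let $u(g)$ be the column formed by the three lower entries of the first column of $\sigma^{\rm univ}(g)$. These entries lie in $\fm$.

Let $\phi:\fm/\fm^2\to\bfF$ be a non-zero linear form. Its kernel in $\fm$ is an ideal of $R$, and the quotient $A$ of $R$ by this ideal has length two. Let $t$ be the generator of the maximal ideal of $A$ with $\phi(t)=1$. Then the image of $u(g)$ in $A^3$ is $t\phi(u(g))$. Let $M=A^4$ be the module of $\sigma^{\rm univ}\otimes_RA$, with standard basis $v_1,\dots,v_4$. The submodules $tAv_1$ and $Av_1+tM$ are $G$-stable. In the $\bfF$-basis $tv_2,tv_3,tv_4,v_1$, the group $G$ acts on
$$P=(Av_1+tM)/tAv_1\qquad\text{by}\qquad\bmat\theta&\phi\circ u\\&\chi^{k-2}\emat.$$
By Lemma \ref{inC} we have $P\in\mC$. So $\phi\mapsto[\phi\circ u]$ is a linear map
$$\Hom_{\bfF}(\fm/\fm^2,\bfF)\longrightarrow\Ext_{\mC}(\chi^{k-2},\theta).$$

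Suppose that $P$ splits. Then there is $v\in v_1+tM$ such that $Av+tAv_1$ is $G$-stable. Since $tv_1=tv$, this submodule is $Av$. It is a stable line, contrary to Proposition \ref{none}. The linear map is therefore injective, and Proposition \ref{ext}(ii) gives (i).

(ii) By (i) and Nakayama's lemma, $\fm=xR$ for some $x$. The $\Oo$-algebra map $\pi$ is surjective, so $\pi(x)$ generates $\varpi\Oo$ and is non-zero. Any element of $\ker\pi$ has the form $xy$, and then $\pi(y)=0$. Hence $\ker\pi=x\ker\pi$, and $\ker\pi=0$ by Nakayama's lemma.
\end{proof}

\section{Application to abelian surfaces}\label{Application}

To compare two representations over $E$ by means of Theorem \ref{main}, one needs lattices in them with the same reduction of the form \eqref{shape}. This is the subject of \cite[Sections 4 and 5]{BK20}. It too follows from the bounds of Section \ref{Selmer groups}.

\begin{cor}\label{unique}
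Let $k,p,N,f$ satisfy the hypotheses of Theorem \ref{main}, and suppose that $\dim_{\bfF}H^1_f(\bfQ,\rho(2-k))\leq1$. Up to isomorphism there is at most one irreducible representation $\sigma:G\to\GL_4(E)$ such that
\begin{itemize}
\item[(a)] $\sigma$ is crystalline at $p$ with weights in $[0,p-2]$;
\item[(b)] for $\ell\mid N$, the group $I_\ell$ acts through $\bfZ_p(1)$ and $\sigma(Y_\ell)$ is conjugate to $N_1$;
\item[(c)] $\sigma^\vee\cong\sigma(3-2k)$ and $\det\sigma=\epsilon^{4k-6}$;
\item[(d)] the semisimplified reduction of $\sigma$ is $\chi^{k-2}\oplus\rho\oplus\chi^{k-1}$.
\end{itemize}
\end{cor}

\begin{proof}
The algebra $\Lambda=\sigma(\Oo[G])$ is finite over $\Oo$. By lifting of idempotents it contains an idempotent $e'$ which acts on $\chi^{k-2},\rho,\chi^{k-1}$ by $0,0,1$. Take a non-zero vector $w\in e'E^4$. Since $\sigma$ is irreducible, $L=\Lambda w$ is a stable lattice. It is generated by a vector fixed by $e'$, so neither $\chi^{k-2}$ nor $\rho$ is a quotient of $L$. By (FL1) and Remark \ref{minimal}, the reduction $\ov L$ is short crystalline and minimal, and hence lies in $\mC$.

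Thus $\ov L$ maps onto $\chi^{k-1}$, and the kernel $K$ has factors $\chi^{k-2}$ and $\rho$. If $K$ mapped onto $\chi^{k-2}$, then some quotient of $\ov L$ would be an extension of $\chi^{k-1}$ by $\chi^{k-2}$. It would split by Lemma \ref{chars}, making $\chi^{k-2}$ a quotient of $L$. So $K$ is a non-split extension of $\rho$ by $\chi^{k-2}$. The extension $\theta=\ov L/\chi^{k-2}$ of $\chi^{k-1}$ by $\rho$ is also non-split, as $\rho$ is not a quotient of $L$. Hence $\ov L$ has the form \eqref{shape} with $a$ and $c$ non-split.

Proportional non-zero extension classes give isomorphic modules. So the two bounds in Proposition \ref{ext}(i) determine first $\theta$ and then $\ov L$ up to isomorphism, independently of $\sigma$. In suitable bases, any two representations as in the statement are therefore deformations to $\Oo$ of the same $\ov\sigma$. By Theorem \ref{main}(ii) there is only one such deformation.
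\end{proof}

Take $k=2$. Let $S$ be an abelian surface over $\bfQ$ with $\End_{\bfQ}(S)=\bfZ$, good reduction outside $N$, and semistable reduction of toric rank one at each $\ell\mid N$. Suppose that $(S[p]\otimes\bfF)^{\rm ss}\cong1\oplus\rho\oplus\chi$. Then $V_p(S)\otimes E$ is irreducible by Faltings' theorem \cite{Fal83}. It satisfies (a) and (b) because of the reduction types, (c) by the Weil pairing, and (d) by assumption. Under the hypotheses of Corollary \ref{unique} it is therefore isomorphic to the Galois representation $\sigma_F$ of any paramodular eigenform $F$ for which $\sigma_F$ is irreducible and satisfies (a)--(d). This is the Galois-theoretic part of the paramodularity criterion \cite[Theorem 8.6]{BK20}. The automorphic part consists in finding $F$ and verifying these properties of $\sigma_F$. It is independent of the deformation theory, and we refer for it to \cite[Sections 8, 9 and Appendix]{BK20}.

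\end{document}
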